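\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mats}{\operatorname{S}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}

\def\K{\mathbb{K}}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Range-compatible homomorphisms on symmetric or alternating matrices, three rows at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\calS$ be a linear space of $n$ by $n$ matrices over a field $\K$. An additive map $F : \calS \rightarrow \K^n$ is range-compatible if it sends each matrix into its own column space. De Seguins Pazzis determined these maps when $\calS$ has codimension at most $n-2$ among the symmetric matrices, and when it has codimension at most $n-3$ among the alternating ones.

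We give short, self-contained proofs of both theorems, for all fields and with the same bounds. After a congruence, $\calS$ imposes no linear relation on the first two rows, and at most one on these two rows together with any third. Each theorem then reduces to an argument on three rows.
\end{abstract}

\section{Introduction}

\subsection{Notation}

We fix an arbitrary field $\K$ and put $V:=\K^n$. The dual of $V$ is written $V^\star$, and $X^o \subset V^\star$ is the annihilator of a subspace $X$ of $V$. A plane is a $2$-dimensional linear subspace. A homomorphism is an additive map, not necessarily a linear one.

We write $\Mats_n(\K)$ and $\Mata_n(\K)$ for the spaces of symmetric and of alternating $n$ by $n$ matrices, alternating meaning skew-symmetric with zero diagonal. For a square matrix $M=(m_{i,j})$ and a map $\alpha : \K \rightarrow \K$, the column with entries $\alpha(m_{1,1}),\dots,\alpha(m_{n,n})$ is written $\Delta(M)^\alpha$.

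\subsection{The problem}

Let $\calS$ be a linear space of matrices with $n$ rows. A map $F : \calS \rightarrow \K^n$ is \textbf{range-compatible} if $F(M)$ is a linear combination of the columns of $M$ for every $M \in \calS$. It is \textbf{local} if the coefficients can be chosen independently of $M$, so that $F(M)=Ma$ for a fixed vector $a$. The problem is to decide how far from local a range-compatible homomorphism can be when $\calS$ is large.

The question arose in the work of de Seguins Pazzis on spaces of matrices of bounded rank \cite{dSPclass}. He showed in \cite{dSPRC1} that range-compatible homomorphisms are local as soon as $\calS$ has codimension at most $n-2$ in the space of all $n$ by $p$ matrices. In the same paper he treated $\calS=\Mats_n(\K)$, where further solutions appear in characteristic $2$. They are built from the following maps.

\begin{Def}
A homomorphism $\alpha : \K \rightarrow \K$ is \textbf{root-linear} if $\alpha(t^2u)=t\,\alpha(u)$ for all $t,u \in \K$.
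\end{Def}

We allow every characteristic in this definition. If the characteristic is not $2$, the choice $t=-1$ forces $\alpha=0$.

\subsection{Main results}

Our purpose is to give simpler proofs of the two main theorems of \cite{dSPRCsym}, which are Theorems 1.5 and 1.7 there.

\begin{theo}[de Seguins Pazzis]\label{symtheo}
Let $\calS$ be a linear subspace of codimension at most $n-2$ in $\Mats_n(\K)$. The range-compatible homomorphisms on $\calS$ are exactly the maps
$$M \longmapsto Ma+\Delta(M)^\alpha \qquad (a \in \K^n,\ \alpha \text{ root-linear}).$$
In particular, each of them extends to a range-compatible homomorphism on $\Mats_n(\K)$, and each is local if the characteristic of $\K$ is not $2$.
\end{theo}

\begin{theo}[de Seguins Pazzis]\label{alttheo}
On a linear subspace of codimension at most $n-3$ in $\Mata_n(\K)$, all range-compatible homomorphisms are local.
\end{theo}

Examples in \cite{dSPRCsym} show that neither bound can be raised when $\K$ is not a prime field. For an application to spaces of matrices of bounded rank, see \cite{dSPbounded}. The recent paper \cite{dSPherm} deals with the full space of Hermitian matrices over a division ring, and refers to \cite{dSPRCsym} for subspaces of small codimension. We know of no earlier proof of the two theorems besides the original one.

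\subsection{Strategy and structure of the article}

The original proof passes to a larger class of rectangular matrices, and analyses $F$ by induction through quotients of the target space. It relies on the two results of \cite{dSPRC1} recalled above. Its symmetric part is carried out separately for three classes of fields, and its alternating part needs a base case divided into four situations, followed by an inductive argument in four steps.

We begin instead by choosing a basis, which depends on $\calS$ but not on $F$. In this basis the first two rows are unconstrained, and rows $1,2,i$ are subject to at most one linear relation for each $i \geq 3$. This is the only use we make of the bound on the codimension. We then determine $F$ on each such triple of rows. The answers agree, because they can be read off from the two common rows. No earlier result on range-compatible maps is needed, and there is no division according to the characteristic. The field with two elements is singled out only in the last lines of the proof of Lemma \ref{thirdrow}.

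Several ingredients are due to de Seguins Pazzis. Property (R1) below, and the idea of studying $\calS$ through its orthogonal, come from \cite{dSPRC1}. Lemma \ref{squares} is a variant of \cite[Lemma 3.4]{dSPRCsym}, where rank one matrices outside $\calS$ already serve to lower the codimension. Lemma \ref{tworows} follows the known treatment of $2$ by $2$ matrices \cite{dSPRC1,dSPherm}, and in \cite{dSPherm} the case of the full space is assembled from such small blocks. What we add is the reduction to three rows for proper subspaces, and the arguments that settle three rows subject to one relation (Lemmas \ref{thirdrow} and \ref{threerows}).

Section \ref{techniques} sets up the language. Sections \ref{RCsym} and \ref{RCalt} prove Theorems \ref{symtheo} and \ref{alttheo}, and may be read in either order.

\section{Bilinear forms and free planes}\label{techniques}

From now on $\calM$ is either $\Mats_n(\K)$ or $\Mata_n(\K)$, and $\calS$ is a linear subspace of $\calM$. Codimensions of matrix spaces are taken in $\calM$.

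\subsection{Range-compatibility without coordinates}

We identify a matrix $M$ with the bilinear form $s(x,y):=x^TMy$ on $V$, and we write $F(s,x):=x^TF(M)$. A vector lies in the column space of $M$ if and only if it is orthogonal to every $x$ with $x^TM=0$. Hence a range-compatible homomorphism on $\calS$ amounts to a function $F : \calS \times V \rightarrow \K$, additive in $s$ and linear in $x$, such that
\begin{equation}\label{RC}
s(x,\cdot)=0 \quad \Longrightarrow \quad F(s,x)=0.
\end{equation}
These functions form a group under addition. The local ones are the functions $(s,x) \mapsto s(x,a)$.

If $M$ is symmetric and $\alpha$ is root-linear, then
$$x^T\Delta(M)^\alpha=\alpha\Bigl(\sum_i x_i^2\, m_{i,i}\Bigr)=\alpha\bigl(s(x,x)\bigr),$$
since either $\alpha=0$ or the characteristic is $2$. So the maps listed in Theorem \ref{symtheo} become
$$G_{a,\alpha}(s,x):=s(x,a)+\alpha\bigl(s(x,x)\bigr).$$
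They satisfy \eqref{RC}, and are therefore range-compatible homomorphisms on the whole of $\Mats_n(\K)$.

We may now work in any basis $(e_1,\dots,e_n)$ of $V$. The rows of $s$ are then those of the matrix with entries $s_{i,j}:=s(e_i,e_j)$. Applying \eqref{RC} to $e_i$ and to $e_j-te_i$ gives two properties of every range-compatible homomorphism $F$:
\begin{enumerate}[(R1)]
\item $F(s,e_i)$ depends only on the $i$-th row of $s$, and does so additively.
\item If the $j$-th row of $s$ is $t$ times the $i$-th, then $F(s,e_j)=t\,F(s,e_i)$.
\end{enumerate}

\subsection{Free planes and admissible bases}

\begin{Not}
For a linear subspace $X$ of $V$, put
$$\calM_X:=\{s \in \calM : s(x,\cdot)=0 \text{ for all } x \in X\}, \qquad d(X):=\codim(\calS+\calM_X).$$
\end{Not}

If $X=\Vect(e_1,\dots,e_k)$, then $d(X)$ counts the independent linear relations that $\calS$ imposes on the first $k$ rows of a matrix of $\calM$.

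\begin{Def}
A plane $P$ is \textbf{free} if $d(P)=0$, that is, if every element of $\calM$ agrees on $P \times V$ with an element of $\calS$. A basis $(e_1,\dots,e_n)$ is \textbf{admissible} if $P:=\Vect(e_1,e_2)$ is free and $d(P+\K e_i) \leq 1$ for all $i \geq 3$.
\end{Def}

We shall use two elementary facts, valid over any field: a vector space is not the union of two proper subspaces, and hence it is spanned by the vectors lying outside any given proper subspace.

\section{Large spaces of symmetric matrices}\label{RCsym}

In this section $\calM=\Mats_n(\K)$, and $F$ is a range-compatible homomorphism on $\calS$. For $f \in V^\star$, let $f^{\otimes 2} \in \calM$ be the form $(x,y) \mapsto f(x)f(y)$.

\subsection{Choice of a basis}

\begin{lemma}\label{squares}
Let $L$ be a subspace of codimension at least $2$ in $V^\star$. Then the forms $f^{\otimes 2}$ with $f \notin L$ span $\calM$.
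\end{lemma}

\begin{proof}
If $(f_i)$ is a basis of $V^\star$, the forms $f_i^{\otimes 2}$ and $(f_i+f_j)^{\otimes 2}$ span $\calM$. So it suffices to recover $f^{\otimes 2}$ for $f \in L$. Take $g,h$ linearly independent modulo $L$, and use
$$f^{\otimes 2}=(f+g)^{\otimes 2}+(f+h)^{\otimes 2}+(g+h)^{\otimes 2}-(f+g+h)^{\otimes 2}-g^{\otimes 2}-h^{\otimes 2}.$$
None of the six linear forms on the right lies in $L$.
\end{proof}

\begin{lemma}\label{symbasis}
If $\codim \calS \leq n-2$, there is an admissible basis.
\end{lemma}

\begin{proof}
Choose $f_3,\dots,f_n \in V^\star$ in turn, each outside the span of its predecessors. By Lemma \ref{squares}, we can arrange that $f_i^{\otimes 2} \notin \calS+\Vect(f_3^{\otimes 2},\dots,f_{i-1}^{\otimes 2})$ as long as this space differs from $\calM$. After these $n-2$ choices,
$$\calS+\Vect(f_3^{\otimes 2},\dots,f_n^{\otimes 2})=\calM.$$
Complete the family to a basis $(f_1,\dots,f_n)$ of $V^\star$, let $(e_1,\dots,e_n)$ be the dual basis, and put $P:=\Vect(e_1,e_2)$. All the forms $f_j^{\otimes 2}$ with $j \geq 3$ lie in $\calM_P$, so $d(P)=0$. All of them but $f_i^{\otimes 2}$ lie in $\calM_{P+\K e_i}$, so $d(P+\K e_i) \leq 1$.
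\end{proof}

\subsection{The first two rows}

\begin{lemma}\label{tworows}
If $P$ is a free plane, then $F$ agrees on $\calS \times P$ with some $G_{a,\alpha}$.
\end{lemma}

\begin{proof}
Extend a basis $(e_1,e_2)$ of $P$ to a basis of $V$, and put $r_i:=(s_{i,3},\dots,s_{i,n})$. Since $P$ is free, $s_{1,1},s_{1,2},s_{2,2},r_1,r_2$ can be prescribed arbitrarily with $s \in \calS$. By (R1), there are homomorphisms $\alpha_i,\beta_i,\gamma_i$ such that
$$F(s,e_i)=\alpha_i(s_{i,i})+\beta_i(s_{1,2})+\gamma_i(r_i) \qquad (i=1,2).$$
Applied to the rows $(0,0,r)$ and $(0,0,tr)$, property (R2) gives $\gamma_2(tr)=t\gamma_1(r)$. Thus $\gamma_1$ and $\gamma_2$ are one and the same linear form, say with coefficients $a_3,\dots,a_n$. Applied to the rows $(u,tu,0)$ and $(tu,t^2u,0)$, it gives
\begin{equation}\label{functional}
\alpha_2(t^2u)+\beta_2(tu)=t\,\alpha_1(u)+t\,\beta_1(tu) \qquad (t,u \in \K).
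\end{equation}
From this identity at $t+1$, subtract the identities at $t$ and at $1$. We get
$$t\,\beta_1(u)=2\,\alpha_2(tu)-\beta_1(tu).$$
The right-hand side depends only on the product $tu$, so $t\beta_1(u)=\beta_1(tu)$. Hence $\beta_1$ is linear, and so is $\beta_2$ by symmetry.

Put $a:=\beta_2(1)e_1+\beta_1(1)e_2+\sum_{k \geq 3}a_ke_k$. After subtracting $s(x,a)$ from $F(s,x)$, we may assume that $\beta_1,\beta_2,\gamma_1,\gamma_2$ all vanish. Then \eqref{functional} reads $\alpha_2(t^2u)=t\alpha_1(u)$. So $\alpha_1=\alpha_2$ is root-linear, and $F=G_{0,\alpha_1}$ on $\calS \times P$.
\end{proof}

\subsection{A third row}

\begin{lemma}\label{thirdrow}
Let $P$ be a free plane, and let $e \in V \setminus P$ satisfy $d(P+\K e) \leq 1$. If $F$ vanishes on $\calS \times P$, then $F(s,e)=0$ for all $s \in \calS$.
\end{lemma}

\begin{proof}
Put $X:=P+\K e$ and $A:=e+P$. For $z \in A$ we have $F(s,e)=F(s,z)$. By \eqref{RC} and additivity, $F(\cdot,e)$ therefore vanishes on the linear subspace
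$$\calT:=\sum_{z \in A}(\calS \cap \calM_{\K z}).$$
We shall prove that $\calT=\calS$.

Regard the vectors of $V$ as the homogeneous polynomials of degree $1$ in $n$ indeterminates. The homogeneous polynomials of degree $2$ then form the dual of $\calM$, a product $xy$ acting by $s \mapsto s(x,y)$. This holds in every characteristic, since the monomials correspond to the entries $s_{i,j}$ with $i \leq j$. The action of a polynomial $q$ on $f^{\otimes 2}$ is its value $q(f)$ at the point $f \in V^\star$. For a subspace $Y$ of $V$, the orthogonal of $\calM_Y$ is $YV:=\Vect\{yv : y \in Y,\ v \in V\}$. Writing $W$ for the orthogonal of $\calS$, we thus have $d(Y)=\dim(W \cap YV)$, and the hypotheses become
$$W \cap PV=\{0\} \qquad \text{and} \qquad W \cap XV=\K w \quad \text{for some $w$, possibly zero.}$$

Suppose that $\calT \neq \calS$. Then some $q \notin W$ is orthogonal to $\calT$, which means that $q \in W+zV$ for all $z \in A$. Subtracting an element of $W$, we may assume that $q \in eV$. For each $z \in A$, the polynomial $q$ then differs from a multiple of $z$ by an element of $W \cap XV$. In other words,
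\begin{center}
\emph{every $z \in A$ divides one of the polynomials $q+tw$, with $t \in \K$.}
\end{center}
These polynomials are non-zero and the elements of $A$ are pairwise non-proportional. By unique factorization, each $q+tw$ has at most two divisors in $A$. As $A$ has at least four elements, $w \neq 0$.

Lemma \ref{squares} now gives $f \notin P^o$ with $w(f) \neq 0$. The zeros of $f$ in $A$ form an affine line. If one of these zeros divides $q+tw$, then $t=-q(f)/w(f)$. So all the points of the line divide the same polynomial, which forces $\#\K=2$. The four points of $A$ can then be numbered so that $q=z_1z_2$ and $q+w=z_3z_4$. Both products are congruent to $e^2$ modulo $PV$, whence $w \in W \cap PV=\{0\}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{symtheo}}

We saw in Section \ref{techniques} that each $G_{a,\alpha}$ is a range-compatible homomorphism on $\Mats_n(\K)$. For the converse, take an admissible basis $(e_1,\dots,e_n)$ from Lemma \ref{symbasis}, and put $P:=\Vect(e_1,e_2)$. By Lemma \ref{tworows}, some difference $F-G_{a,\alpha}$ vanishes on $\calS \times P$. By Lemma \ref{thirdrow}, it also vanishes at $(s,e_i)$ for all $s \in \calS$ and $i \geq 3$. Hence $F=G_{a,\alpha}$. \qed

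\section{Large spaces of alternating matrices}\label{RCalt}

In this section $\calM=\Mata_n(\K)$, and $F$ is again a range-compatible homomorphism on $\calS$. For $f,g \in V^\star$, let $f \wedge g \in \calM$ be the form $(x,y) \mapsto f(x)g(y)-g(x)f(y)$. When a subspace of $V^\star$ appears in a wedge product, we mean the span of the corresponding forms. For every subspace $X$ of $V$ we have $\calM_X=X^o \wedge X^o$, as one sees by extending a basis of $X$ to a basis of $V$.

\subsection{Choice of a basis}

The next lemma provides a free plane. We recall statements of this kind from the theory of commutator subgroups of finite $p$-groups, though we cannot give a reference, and we claim no novelty for it.

\begin{lemma}\label{support}
Let $\calT$ be a subspace of codimension $c$ in $\calM$, and let $f \in V^\star$ satisfy $f \wedge V^\star \not\subset \calT$. Then $f$ lies in a subspace $U$ of $V^\star$ such that $\dim U \leq c+1$ and $\calT+U \wedge U=\calM$.
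\end{lemma}

\begin{proof}
We use induction on $c$. Put $\calT':=\calT+f \wedge V^\star$ and $r:=\dim(\calT'/\calT) \geq 1$. We first find $g \in V^\star$ and a subspace $U'$ containing $g$ such that
$$f \wedge g \notin \calT, \qquad \dim U' \leq c-r+1, \qquad \calT'+U' \wedge U'=\calM.$$
If $\calT'=\calM$, take any $g$ with $f \wedge g \notin \calT$, and $U':=\K g$. Otherwise $\{g : f \wedge g \in \calT\}$ and $\{g : g \wedge V^\star \subset \calT'\}$ are proper subspaces of $V^\star$. Take $g$ outside both, and apply the induction hypothesis to $\calT'$ and $g$.

Now extend $f \wedge g$ to a basis $f \wedge g,\, f \wedge g_2,\dots,f \wedge g_r$ of $\calT'$ modulo $\calT$. The space $U:=U'+\Vect(f,g_2,\dots,g_r)$ has the required properties.
\end{proof}

\begin{lemma}\label{altbasis}
If $\codim \calS \leq n-3$, there is an admissible basis.
\end{lemma}

\begin{proof}
Put $c:=\codim \calS$. If $c=0$, every basis is admissible. Otherwise Lemma \ref{support} applies to $\calS$ and some $f$, and gives $\calS+U \wedge U=\calM$ with $\dim U \leq n-2$. Choose a plane $P$ with $U \subset P^o$. Then $U \wedge U \subset \calM_P$, so $P$ is free.

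Let $N \supset P$ be the span of the vectors $z$ with $d(P+\K z) \leq 1$. It suffices to show that $N=V$. If not, extend a basis $(e_1,e_2)$ of $P$ to a basis of $V$ by vectors $e_3,\dots,e_n$ outside $N$, and let $(f_1,\dots,f_n)$ be the dual basis. The forms $f_i \wedge f_j$ with $3 \leq i<j \leq n$ span $\calM_P$, so we can select $c$ of them that span a complement of $\calS$. Since $2c<2(n-2)$, one of the indices $3,\dots,n$, say $i$, occurs in at most one selected form. The selected forms in which it does not occur lie in $\calM_{P+\K e_i}$. Hence $d(P+\K e_i) \leq 1$, contrary to $e_i \notin N$.
\end{proof}

\subsection{Three rows}

\begin{lemma}\label{threerows}
Let $X$ be a $3$-dimensional subspace of $V$ that contains a free plane and satisfies $d(X) \leq 1$. Then there is $a \in V$ such that $F(s,x)=s(x,a)$ on $\calS \times X$.
\end{lemma}

\begin{proof}
We first find a basis $(e_1,e_2,e_3)$ of $X$ any two vectors of which span a free plane. If $d(X)=0$, every basis will do. Otherwise $\calH:=\calS+\calM_X$ is a hyperplane of $\calM$. The planes of $X$ are the spaces $P_f:=X \cap \Ker f$ with $f \notin X^o$, and
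$$\calS+\calM_{P_f}=\calS+(X^o+\K f) \wedge (X^o+\K f)=\calH+f \wedge X^o.$$
So $P_f$ is free exactly when $f$ lies outside $L:=\{g \in V^\star : g \wedge X^o \subset \calH\}$. This subspace contains $X^o$, and it is proper because $X$ contains a free plane. The forms outside $L$ span $V^\star$, so three of them restrict to a basis of $X^\star$. The dual basis is as required.

Extend $(e_1,e_2,e_3)$ to a basis of $V$. For $i \leq 3$, the vector $e_i$ lies in a free plane, so the off-diagonal entries of the $i$-th row can be prescribed arbitrarily with $s \in \calS$. By (R1), there are homomorphisms $\varphi_{i,k} : \K \rightarrow \K$ such that
$$F(s,e_i)=\sum_{k \neq i}\varphi_{i,k}(s_{i,k}) \qquad (i=1,2,3).$$
Fix $k \in \{1,\dots,n\}$. The set $I:=\{1,2,3\} \setminus \{k\}$ has at least two elements. For distinct $i,j \in I$ and $t,u \in \K$, freeness gives $s \in \calS$ with $s_{i,k}=u$, $s_{j,k}=tu$, and all other entries of rows $i$ and $j$ equal to zero. By (R2),
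$$\varphi_{j,k}(tu)=t\,\varphi_{i,k}(u).$$
Thus the maps $\varphi_{i,k}$ with $i \in I$ are all equal to multiplication by one scalar $a_k$. Take $a:=\sum_k a_ke_k$.
\end{proof}

\subsection{Proof of Theorem \ref{alttheo}}

Take an admissible basis $(e_1,\dots,e_n)$ from Lemma \ref{altbasis}, and put $P:=\Vect(e_1,e_2)$. For each $i \geq 3$, Lemma \ref{threerows} gives $v_i \in V$ such that $F(s,x)=s(x,v_i)$ on $\calS \times (P+\K e_i)$. For $x \in P$, the identity $s(x,v_i-v_3)=0$ holds for all $s \in \calS$, and hence for all $s \in \calS+\calM_P=\calM$. So $v_i-v_3$ is a multiple both of $e_1$ and of $e_2$, and it is zero. Therefore $F(s,x)=s(x,v_3)$ on $\calS \times V$. \qed

\begin{Rem}
The rectangular statements on which the induction of \cite{dSPRCsym} runs (Theorems 3.3 and 4.1 there) were not needed above, but the same proofs yield them. In our notation, they concern a $k$-dimensional subspace $Y$ of $V$, a space $\calS \supset \calM_Y$ of codimension $c \leq k-2$, and a function $F$ defined only on $\calS \times Y$. In the alternating case one also assumes $\codim(\calS+Y^o \wedge V^\star) \leq k-3$. The conclusions are unchanged. Lemmas \ref{tworows}, \ref{thirdrow} and \ref{threerows} use $F(s,x)$ only for $x$ in the subspace of dimension $2$ or $3$ at hand, so all we need is an admissible basis $(e_1,\dots,e_k)$ of $Y$.

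In Lemma \ref{symbasis}, choose $f_3,\dots,f_k$ independent modulo $Y^o$. In Lemma \ref{altbasis}, take $P$ and $N$ inside $Y$, extend the basis of $Y$ to one of $V$, and count the occurrences of the indices $3,\dots,k$ only. This suffices if $c \leq k-3$. If $c=k-2$, the extra assumption lets us apply Lemma \ref{support} with $f \in Y^o$, so that $U$ still annihilates a plane $P$ of $Y$. The proof of that lemma gives $g \in U$ with $f \wedge g \notin \calS$, whence $Y^o \wedge P^o \not\subset \calS$. We can therefore include some $f_i \wedge f_j$ with $j>k$ among the selected forms, and the indices $3,\dots,k$ then occur at most $2c-1<2(k-2)$ times.
\end{Rem}

\end{document}
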